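\documentclass[reqno,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rank}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Strong maps of realizable oriented matroids can skip any set of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Las Vergnas' strong map conjecture would imply that a strong map $\M\to\N$ passes through oriented matroids of every intermediate rank. Wu found a counterexample of corank $2$ between realizable oriented matroids. We determine all sets of ranks that can occur: as soon as $\N$ has rank at least $2$, the intermediate ranks can be prescribed arbitrarily, with $\M$ and $\N$ realizable. Moreover, every sufficiently dense point set in a convex body of dimension at least $3$ has a strong map to rank $2$ with no intermediate oriented matroid at all. Both results rest on a rigidity theorem: for a dense point set, every strong map image of rank at least $3$, realizable or not, is close to a linear one.
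\end{abstract}

\section{Background}

Higgs \cite{Higgs} proved that a strong map of matroids is an extension followed by a contraction. Las Vergnas conjectured the same for oriented matroids (see \cite[Section 7.7]{BLSWZ}). Richter-Gebert \cite{RG} disproved this with a non-realizable example. Wu \cite{Wu} then gave a realizable example, from rank $4$ to rank $2$, verified with a computer search.

Say that $\M'$ lies \emph{between} $\M$ and $\N$ if there are strong maps $\M\to\M'\to\N$. The \emph{rank set} of $\M\to\N$ is the set of ranks of all such $\M'$, including $\M$ and $\N$. If the map factors, then contracting the new elements one at a time shows that the rank set has no gaps. In corank $2$ at most one rank can be missing, and we know of no earlier example missing two consecutive ranks. One might therefore hope that some weak form of Higgs' theorem survives, such as a bound on the gaps. Our main result shows that no statement of this kind holds.

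\begin{theorem}\label{main}
A nonempty finite set $R$ of non-negative integers is the rank set of a strong map of oriented matroids if and only if $\min R\ge2$ or $R$ consists of consecutive integers. In that case there is a chain $\M_m\to\dots\to\M_0$ of realizable oriented matroids, one of each rank in $R$, such that $\M_m\to\M_0$ has rank set $R$.
\end{theorem}

The extreme case, where all intermediate ranks are missing, needs no special configuration. Call a finite subset $E$ of a convex body $K$ \emph{$\delta$-dense} if every point of $K$ is within $\delta$ of $E$.

\begin{theorem}\label{dense}
Let $K\subset\R^d$ be a convex body, $d\ge3$. There is $\delta>0$ such that the oriented matroid of every $\delta$-dense set $E\subset K$ has a strong map to a uniform oriented matroid of rank $2$ with rank set $\{2,d+1\}$. Moreover, for all $r\ge2$ and $k\ge r+2$ there is a strong map of uniform realizable oriented matroids with rank set $\{r,k\}$.
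\end{theorem}

This applies to every large cubical grid and, with probability tending to $1$, to a large uniform random sample from $K$. The strong map images of such a configuration, ordered by strong maps, contain maximal chains of length $d+1$ and also of length $3$.

These questions belong to the combinatorial Grassmannian program, which grew out of the formula of Gelfand and MacPherson for Pontrjagin classes \cite{GM,MZ}. There the rank $j$ images of $\M$ play the role of the $j$-dimensional subspaces of a vector space. The resulting poset retains the mod $2$ cohomology of the real Grassmannian when $\M$ is realizable \cite{AD}, although it need not have the same homotopy type \cite{Liu}. Factorizable maps are those in the image of the projection from the corresponding Stiefel space. Theorem \ref{dense} shows that a ``plane'' may fail to lie in any larger proper ``subspace'' whatsoever. The reason is a contrast between rank $2$ and higher ranks. For a dense point set the images of rank $2$ are very flexible, while those of rank at least $3$ are close to real subspaces (Theorem \ref{rigid}).

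Our starting point is the heuristic in \cite[Section 3]{Wu}, where a linear intermediate space is ruled out by counting critical points of a rational function. As noted there, this is not a proof, because an intermediate oriented matroid need not be linear. Theorem \ref{rigid} makes arguments of this type valid. It is in the spirit of local versions of the fundamental theorem of projective geometry, such as \cite{Shiffman}. The rank $2$ images we use are pseudo-sweeps in the sense of \cite{PP}.

We do not determine the homotopy type of any combinatorial Grassmannian here. Our proofs use compactness and give no explicit bound on the number of elements.

\section{Oriented Matroids}

We refer to \cite{BLSWZ} for the theory and recall only what we use. Covectors satisfy the \emph{elimination axiom}: if $X(e)=-Y(e)\ne0$, there is a covector $Z$ with $Z(e)=0$ and $Z(f)=X(f)$ whenever $X(f)=Y(f)$.

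\begin{definition}
Let $\M$ and $\N$ have the same ground set. There is a \emph{strong map} $\M\to\N$, and $\N$ is a \emph{quotient} of $\M$, if every covector of $\N$ is a covector of $\M$. Equivalently, every vector of $\M$ is a vector of $\N$.
\end{definition}

In this situation $\rk\N\le\rk\M$, with equality only if $\N=\M$. A set independent in $\N$ is independent in $\M$, and $\M/Z\to\N/Z$ for every set $Z$. In an oriented matroid of rank $j$, any $j-1$ elements are zeros of some nonzero covector. If all $2^{|Z|}$ patterns of nonzero signs on $Z$ occur among the covectors, then $Z$ is independent.

A \emph{configuration} on a Euclidean space $V$ is a finite family $(a_e)$ of linear functionals spanning $V^*$. Its oriented matroid $\M$ has the covectors $(\sign a_e(x))_e$ for $x\in V$, and we call $x$ a \emph{witness} of this covector. The vectors of $\M$ are the sign vectors of the linear dependencies among the $a_e$. For a quotient $\M'$ of $\M$, put
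\[
|\M'|=\{x\in V: x\text{ is a witness of a covector of }\M'\}.
\]
This set is invariant under multiplication by nonzero scalars.

The next observation is also used in \cite[Proposition 1]{Wu}.

\begin{proposition}\label{elim}
Let $Z$ and $C$ be disjoint sets of elements and $X$ a sign vector on $C$. Suppose that for each $\rho\in\{+,-\}^Z$ some covector equals $\rho$ on $Z$ and $X$ on $C$. Then some covector vanishes on $Z$ and equals $X$ on $C$.
\end{proposition}

\begin{proof}
Fix $z\in Z$ and eliminate $z$ between each two of these covectors whose patterns $\rho$ differ only at $z$. We obtain the hypothesis for $Z\setminus\{z\}$ and $C\cup\{z\}$, with $X(z)=0$. Now use induction.
\end{proof}

We also need the dual of Las Vergnas' lexicographic extension \cite[Section 7.2]{BLSWZ}.

\begin{proposition}\label{lift}
Let $(a_e)$ and $(b_e)$ be configurations on $V$ and $V'$ with oriented matroids $\M\to\N$. Fix a list $e_1,\dots,e_n$ of distinct elements and a sign for each. Choose nonzero numbers $\lambda_{e_i}$ of these signs, and put $\lambda_e=0$ off the list. Let $\widehat\M$ and $\widehat\N$ be given by
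\[
(a_e+\lambda_ez),\ z\quad\text{on }V\oplus\R,\qquad (b_e+\lambda_ez),\ z\quad\text{on }V'\oplus\R,
\]
where $z$ is the new coordinate. If all ratios $|\lambda_{e_i}/\lambda_{e_{i+1}}|$ are large enough, then $\widehat\M\to\widehat\N$. If also $\M,\N$ are uniform and the list contains every element, then $\widehat\M,\widehat\N$ are uniform.
\end{proposition}

\begin{proof}
A dependency $\mu$ of $(a_e)$ or $(b_e)$ extends uniquely to the new configuration, with coefficient $\zeta(\mu)=-\sum\lambda_e\mu_e$ on $z$. All dependencies arise in this way. For each signed circuit of $\M$, fix a dependency $\mu$ of $(a_e)$ and a dependency $\nu$ of $(b_e)$ with that sign vector. For large ratios, the signs of $\zeta(\mu)$ and $\zeta(\nu)$ are both determined by the first listed element of the circuit, or are both zero if there is none. So they agree.

Any dependency $\mu$ of $(a_e)$ is a positive combination of fixed dependencies $\mu^1,\dots,\mu^l$ whose signs conform to those of $\mu$. Every positive combination of the corresponding $\nu^1,\dots,\nu^l$ has the sign vector of $\mu$. Since $\sign\zeta(\nu^i)=\sign\zeta(\mu^i)$, we can choose the weights so that its $\zeta$-value has the sign of $\zeta(\mu)$. Thus every vector of $\widehat\M$ is a vector of $\widehat\N$.

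For the last claim, large ratios make $\zeta$ nonzero on every circuit of $\M$ and of $\N$. So these circuits become bases. The sets of basis size that contain $z$ are bases too.
\end{proof}

\subsection{Dense point configurations}

Let $K\subset\R^d$ be a convex body with interior $K^\circ$, where $d\ge2$. Let $V$ be the space of affine functions on $\R^d$. The oriented matroid of a point set is given by the evaluation functionals $f\mapsto f(w)$ at its points. We call a configuration on $V$ \emph{$\delta$-dense} if it includes the evaluations at a $\delta$-dense set $E\subset K$. It may include other functionals as well. Let $\Omega\subset V$ be the open set of functions that take both signs on $K$. These are the nonzero functions with a zero in $K^\circ$.

\begin{theorem}\label{rigid}
For each $n$, let $\M'_n$ be a quotient of rank $j\ge3$ of a $\delta_n$-dense configuration, where $\delta_n\to0$. After passing to a subsequence, there is a linear subspace $U\subseteq V$ of dimension $j$ with the following properties.
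\begin{enumerate}[(i)]
\item Every $f\in U\cap\Omega$ is the limit of a sequence $f_n\in|\M'_n|$.
\item Every accumulation point in $\Omega$ of a sequence $f_n\in|\M'_n|$ lies in $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $E_n$ for the dense sets. By the compactness of Kuratowski convergence, we may assume that the set $S$ of limits in $\Omega$ of sequences $f_n\in|\M'_n|$ contains all their accumulation points in $\Omega$. The set $S$ is invariant under nonzero scalars. We must show that $S=U\cap\Omega$ for a subspace $U$ of dimension $j$.

Say that $f$ and $g$ \emph{cross} if they are linearly independent and have a common zero in $K^\circ$. Then their linear parts are independent, and their nonzero combinations lie in $\Omega$.

\emph{Step 1: if $f,g\in S$ cross, their nonzero combinations lie in $S$.} Replacing $f,g$ by their negatives if necessary, it suffices to treat $\alpha f+\beta g$ with $\alpha,\beta>0$. Near the common zero, choose $w\in K^\circ$ with $f(w)>0$ and $(\alpha f+\beta g)(w)=0$. Take $f_n\to f$ and $g_n\to g$ in $|\M'_n|$, and $e_n\to w$ with $e_n\in E_n$. For large $n$ we have $f_n(e_n)>0>g_n(e_n)$, so we can eliminate $e_n$ in $\M'_n$.

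We obtain a unit vector $x_n\in|\M'_n|$ with $x_n(e_n)=0$. It is positive at the points of $E_n$ where $f_n,g_n>0$, and negative at those where $f_n,g_n<0$. Let $x$ be an accumulation point. By density, $x\ge0$ on $K\cap\{f>0,g>0\}$ and $x\le0$ on $K\cap\{f<0,g<0\}$. Hence $x$ vanishes on $K^\circ\cap\{f=g=0\}$, so it is a combination of $f$ and $g$. As $x\neq0$ and $x(w)=0$, it is a multiple of $\alpha f+\beta g$. It lies in $S$.

For $A\subseteq V$ and $w\in K^\circ$, write $A_w=\{0\}\cup\{f\in A:f(w)=0\}$. By Step 1, $S_w$ is a linear subspace.

\emph{Step 2: $\dim S_w\ge j-1$.} Take any $w_2,\dots,w_{j-1}\in K^\circ$ and approximate $w,w_2,\dots,w_{j-1}$ by points of $E_n$. Some nonzero covector of $\M'_n$ vanishes at these $j-1$ points. An accumulation point of unit witnesses is a nonzero member of $S_w$ vanishing at $w_2,\dots,w_{j-1}$. If $\dim S_w\le j-2$, these points could have been chosen so that there is no such member.

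\emph{Step 3: if $f\in S$ and $f(w)\ne0$, then $A=S_w+\R f$ satisfies $A\cap\Omega\subseteq S$.} We show $A_v\subseteq S_v$ for each $v\in K^\circ$. If $f(v)=0$, then $A_v=(S_w)_v+\R f$ and this is clear.

Suppose $f(v)\ne0$. Since $\dim S_w\ge2$, some nonzero $g\in S_w$ vanishes at a given zero of $f$ in $K^\circ$, and then $g$ crosses $f$. Crossing is an open condition, so the members of $S_w$ that cross $f$ span $S_w$. By Step 1, the linear map
\[
g\longmapsto g-\frac{g(v)}{f(v)}f
\]
sends these members into $S_v$. So its image $A_v$ is contained in $S_v$.

\emph{Step 4: $S$ is linear.} Choose $w$ with $m=\dim S_w$ maximal. If $S\subseteq S_w$, put $U=S_w$. Otherwise choose $v\in K^\circ$ at which not all members of $S_w$ vanish. For any $f\in S\setminus S_w$ and $A=S_w+\R f$, the space $A_v$ has dimension $m$. It equals $S_v$ by Step 3 and maximality. It is not contained in $S_w$, because $(S_w)_v$ has dimension $m-1$. Therefore $A=S_w+S_v$, independently of $f$, and we take this space as $U$. In both cases $S=U\cap\Omega$.

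\emph{Step 5: $\dim U=j$.} At a point $v\in K^\circ$ where $U$ does not vanish identically, $\dim U=\dim S_v+1\ge j$. Conversely, let $l=\dim U$ and $f\in S$. Choose $l$ points of $K^\circ\cap\{f>0\}$ at which evaluation is an isomorphism $U\to\R^l$. Each nonconstant pattern of nonzero signs on these points is attained in $U\cap\Omega=S$. The two constant patterns are attained by $\pm f$. For large $n$, all $2^l$ patterns therefore occur in $\M'_n$ on $l$ nearby points of $E_n$. So $l\le j$.
\end{proof}

We use the theorem through two consequences. Say that a quotient \emph{follows} $f\in\Omega$ if one of its covectors equals $\sign f(w)$ at every $w\in E$ with $f(w)\ne0$.

\begin{lemma}\label{follow}
Let $f^1,\dots,f^l\in\Omega$ span a subspace $W$. There is $\delta>0$ such that every quotient $\M'$ of a $\delta$-dense configuration that has rank at least $3$ and follows all $f^i$ satisfies $\rk\M'\ge\dim W$.

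Suppose we are also given a functional $h$ with $h(f^1)=1$, finitely many unit vectors $q\in W\cap\Omega\cap\ker h$, and $\eta>0$. Then $\delta$ can be chosen so that, whenever a positive multiple of $h$ belongs to the configuration, each $q$ is within $\eta$ of $|\M'|\cap\ker h$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $\M'_n$ of a fixed rank with $\delta_n\to0$, and apply Theorem \ref{rigid}. Note that a nonzero affine function which is $\ge0$ on $K\cap\{f>0\}$ and $\le0$ on $K\cap\{f<0\}$, for some $f\in\Omega$, is a positive multiple of $f$. Hence unit witnesses of covectors following $f^i$ converge to a positive multiple of $f^i$. So $W\subseteq U$, which gives the bound on the rank.

For small $s>0$, the functions $q\pm sf^1$ lie in $U\cap\Omega$ and have opposite signs under $h$. Approximate them in $|\M'_n|$ and eliminate $h$. For large $n$ we obtain a unit vector $x_n\in|\M'_n|\cap\ker h$ with the sign of $q$ at all points of $E_n$ where $|q|>Cs$. Here $C$ does not depend on $s$ or $n$. If $s$ tends to $0$ slowly enough with $n$, the note above gives $x_n\to q$. This is a contradiction.
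\end{proof}

\begin{lemma}\label{span}
Let $q_1,\dots,q_l$ span a subspace $Y$ with $Y\setminus\{0\}\subseteq\Omega$, and let $\eta>0$. There is $\beta>0$ with the following property. If $\M'$ is a quotient of rank at least $3$ of a $\beta$-dense configuration, and each $q_i$ is within $\beta$ of $|\M'|$, then every unit vector of $Y$ is within $\eta$ of $|\M'|$.
\end{lemma}

\begin{proof}
Take counterexamples of a fixed rank with $\beta_n\to0$, whose bad unit vectors converge to some $q\in Y$. By Theorem \ref{rigid}(ii), $Y\subseteq U$. By (i), $q$ is a limit of points of $|\M'_n|$, a contradiction.
\end{proof}

\section{Construction and Verification of the Counterexamples}

The idea is as follows. Sweep $K$ by a moving hyperplane whose positions never meet each other inside $K$, but which tilts in every direction along the way. The order in which the points are swept is a quotient of rank $2$. No proper linear subspace of $V$ contains the sweep, and Lemma \ref{follow} transfers this fact to oriented matroids. The sweep itself escapes Theorem \ref{rigid} because its hyperplanes do not cross.

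\subsection{A single gap}

\begin{proof}[Proof of Theorem \ref{dense}]
Choose $f^0\in\Omega$, and complete it to a basis of $V$ by functions $g_1,\dots,g_d$ that are positive on $K$. Scale the $g_i$ so that every $f^i=f^0+g_1+\dots+g_i$ lies in $\Omega$. Let $\delta$ be given by Lemma \ref{follow} for $f^0,\dots,f^d$, which span $V$. Let $E$ be $\delta$-dense, with oriented matroid $\M$.

Join the $f^i$ by a piecewise linear path $f_\sigma$, with $f_i=f^i$. Extend it to all $\sigma\in\R$ by adding or subtracting constant functions at unit speed. For $w\in K$, the function $\sigma\mapsto f_\sigma(w)$ is strictly increasing and has a unique zero $\tau(w)$. Adding one small generic affine function to all $f_\sigma$ makes $\tau$ injective on $E$, and preserves the nonzero signs of the $f^i$ on $E$.

Let $\N$ be the uniform oriented matroid of rank $2$ given by the functionals $t-\tau(w)h$ on $\R^2$, for $w\in E$. Up to sign, its nonzero covectors are the all-positive one and
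\[
(\sign(\sigma-\tau(w)))_w=(\sign f_\sigma(w))_w .
\]
So $\M\to\N$. Every $\M'$ between $\M$ and $\N$ follows all $f^i$. By Lemma \ref{follow} its rank is $2$ or $d+1$.

For the second assertion, take $d=k-r+1$ and $E$ in general position. Apply Proposition \ref{lift} $r-2$ times, listing all elements each time. We obtain uniform realizable oriented matroids $\widehat\M\to\widehat\N$ of ranks $k$ and $r$. Let $\M'$ lie between them. The set $Z$ of new elements is independent in $\widehat\N$, hence in $\M'$. Since $\M'/Z$ lies between $\M$ and $\N$, the rank of $\M'$ is $r$ or $k$.
\end{proof}

\subsection{Prescribed ranks}

Let $2=r_0<r_1<\dots<r_m=k$. We use one sweep for each step $r_{i-1}<r_i$. Put
\[
V=\R^2\oplus Y_1\oplus\dots\oplus Y_m,\qquad \dim Y_i=r_i-r_{i-1},
\]
with coordinates $(h,t,y)$ and the standard norm. Let $V_j=\R^2\oplus Y_1\oplus\dots\oplus Y_j$, of dimension $r_j$. The notations $Y_{<i}$, $y_{\ge i}$ and so on refer to sums of blocks. Let $K_i$ be the unit ball of $\R\oplus Y_{\ge i}$. We identify $(h,t,y_{\ge i})$ with the affine function
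\[
w=(w_0,w')\longmapsto t+w_0h+\langle w',y_{\ge i}\rangle
\]
on $K_i$.

Put $\beta_m=1$. For $i=m,m-1,\dots,1$ in this order, with $\beta_i$ already fixed, make the following choices.

\begin{enumerate}
\item Choose a bounded $\frac12$-Lipschitz path $\gamma:\R\to Y_i$ and a finite set $\Sigma_i\subset(0,1)$ such that the vectors $f_\sigma=(1,\sigma,\gamma(\sigma))$, $\sigma\in\Sigma_i$, span $\R^2\oplus Y_i$. These functions take both signs on $K_i$. For $w\in K_i$, the function $\sigma\mapsto f_\sigma(w)$ is strictly increasing, with a unique zero $\tau(w)$. (We omit the index $i$ on $f_\sigma$ and $\tau$.)

\item Choose a set $E_i\subset K_i$ of rational points that is $\beta_i$-dense. Make it also dense enough for Lemma \ref{follow} to apply to these $f_\sigma$, the functional $h$, the coordinate vectors of $Y_i$, and $\eta=\beta_i/2$. Put $D_i=E_i\times\{+,-\}$.

\item Consider two configurations indexed by $\{h\}\cup D_i$. The first, on $\R^2\oplus Y_i$, consists of $h$ and two copies of the evaluation at each $w\in E_i$. The second, on $\R^2$, consists of $h$ and two copies of each $t-\tau(w)h$. As in the previous proof, the second is a quotient of the first.

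Apply Proposition \ref{lift} $\dim Y_{<i}$ times, with list $D_i$, giving $(w,\pm)$ the sign $\pm$. Regard the new coordinates as a vector $z\in Y_{<i}$, and call the set of new elements $Z_i$. We obtain vectors $c_{w,\pm}\in Y_{<i}$, all of whose entries have sign $\pm$. Put
\begin{align*}
A_{w,\pm}&=t+w_0h+\langle w',y_{\ge i}\rangle+\langle c_{w,\pm},z\rangle,\\
B_{w,\pm}&=t-\tau(w)h+\langle w',y_{\ge i}\rangle+\langle c_{w,\pm},z\rangle .
\end{align*}
The conclusion of Proposition \ref{lift} is:
\begin{quote}
$(*)$ every sign vector of $(h,z,B)$ attained with $y_{\ge i}=0$ is a sign vector of $(h,z,A)$ attained with $y_{>i}=0$.
\end{quote}

\item Let $\mathbf 1\in Y_{<i}$ have all entries $1$. Choose $\theta_i\in(0,1/k)$ so small that all numbers $\kappa_{w,\pm}=1+\theta_i\langle c_{w,\pm},\mathbf 1\rangle$ are positive, and
\begin{equation}\label{tilt}
\sign(\kappa_{w,\pm}\,\sigma-\tau(w))=\sign f_\sigma(w)\quad\text{for }\sigma\in\Sigma_i,\ f_\sigma(w)\ne0 .
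\end{equation}
For $\eps\ge0$, turn $z$, $A_{w,\pm}$ and $B_{w,\pm}$ into functionals on $V$ by the substitution
\begin{equation}\label{subst}
h\mapsto\eps h,\qquad t\mapsto t-ih,\qquad z\mapsto y_{<i}+\theta_i(t-ih)\mathbf 1 .
\end{equation}
Their restrictions to $\ker h$ do not depend on $\eps$.

\item Suppose $i\ge2$. For each pattern $\rho\in\{+,-\}^{Z_i}$ other than the all-positive one, choose a unit vector $q_\rho\in Y_{<i}$ with signs $\rho$ such that
\[
\langle c_{w,-},q_\rho\rangle>0>\langle c_{w,+},q_\rho\rangle\qquad\text{for all }w\in E_i .
\]
It suffices to make its positive entries very small. Choose $\eta_i>0$ so that every point of $\ker h$ within $\eta_i$ of $q_\rho$ has the same signs as $q_\rho$ under all $z$ and $A_{w,\pm}$.

Finally, view $\ker h$ as the space of functions $t+\langle w',y\rangle$ on the unit ball of $Y_{\ge1}$. Let $\beta_{i-1}\le\beta_i$ be given by Lemma \ref{span} for the coordinate vectors of $Y_{<i}$ and $\eta=\eta_i$.
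\end{enumerate}

The entries of the vectors $c_{w,\pm}$ and the numbers $\theta_i$ are chosen successively from nonempty open sets. So we may take all of them, for all $i$, algebraically independent over $\mathbb Q$.

The ground set is the disjoint union of $\{h\}$ and all $Z_i$ and $D_i$. For $\eps>0$, let $\M_j$ be given by the restrictions to $V_j$ of the following functionals: $h$; the functionals $z$ on each $Z_i$; the functionals $A$ on $D_i$ for $i\le j$; and the functionals $B$ on $D_i$ for $i>j$. The elements of $\{h\}\cup D_1$ already span $V_j^*$, so $\M_j$ has rank $r_j$.

\begin{lemma}\label{chain}
For small $\eps>0$ there are strong maps $\M_m\to\dots\to\M_0$.
\end{lemma}

\begin{proof}
Otherwise there are $j$, a sign vector $X\ne0$, and a sequence $\eps\to0$ along which $X$ is a covector of $\M_{j-1}$ but not of $\M_j$. Take unit witnesses $x_\eps\in V_{j-1}$, and assume $x_\eps\to x$. On $V_{j-1}$, the two configurations differ only on $D_j$. Let $P=(1,j,0)$.

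\emph{Case 1: $x$ is a multiple of $P$.} Replacing $X$ by $-X$ if necessary, assume the multiple is positive. At $\eps=0$, the elements of $Z_i$ and $D_i$ with $i\ne j$ take the nonzero values $\theta_i(j-i)$ and $\kappa_{w,\pm}(j-i)$ at $P$. So $X$ has the same signs as $P$ on these elements, and $X(h)=+$.

By $(*)$, the restriction of $X$ to $\{h\}\cup Z_j\cup D_j$ is attained by $(h,z,A)$ at some point with $h=1$ and $y_{>j}=0$. Undoing \eqref{subst}, this restriction is attained in $\M_j$ at $P+\eps\xi$, for a fixed $\xi\in V_j$. For small $\eps$, this point is a witness of $X$ in $\M_j$.

\emph{Case 2: $x$ is not a multiple of $P$.} Consider the elements that vanish at $x$ when $\eps=0$. Let $G$ be the set of those in $D_j$. Let $F\subseteq V_{j-1}$ be the common kernel, at $\eps=0$, of the others. Thus $x\in F$.

At $\eps=0$, the elements of $D_j$ restrict on $V_{j-1}$ to $u+\langle c_{w,\pm},z\rangle$, where $u=t-jh$. The functionals $u$ and $z$ form a basis of the dual of $V_{j-1}/\R P$. The entries of these $c_{w,\pm}$ are algebraically independent over a field of definition of $F$, $u$ and $z$. So on the image $\overline F$ of $F$ in $V_{j-1}/\R P$, the set $G$ has rank $\min(|G|,\dim\overline F)$. Since $G$ vanishes on the nonzero image of $x$, this rank is less than $\dim\overline F$. Hence $G$ is linearly independent on $F$.

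It is also independent on $F_0=F\cap\ker h$. Indeed, if $h(x)=0$ then $F=F_0$, and otherwise $F=F_0\oplus\R x$. We can therefore choose $v_\eps\in F_0$, with $v_\eps\to0$, such that
\[
A_{w,\pm}(v_\eps)=-\eps\,(w_0+\tau(w))\,h(x_\eps)\qquad\text{for all }(w,\pm)\in G .
\]
Then $A_{w,\pm}(x_\eps+v_\eps)=B_{w,\pm}(x_\eps)$ on $G$. The elements defining $F$ vanish on $v_\eps$ for every $\eps$. All remaining elements are nonzero at $x$ when $\eps=0$, so they keep their signs for small $\eps$. Thus $x_\eps+v_\eps$ is a witness of $X$ in $\M_j$.

Both cases contradict the choice of $X$.
\end{proof}

Fix such an $\eps$, and let $\M'$ lie between $\M_m$ and $\M_0$. Witnesses and the set $|\M'|$ refer to the configuration of $\M_m$ on $V$.

\begin{lemma}\label{jump}
If $\rk\M'>r_{i-1}$, then $\rk\M'\ge r_i$, and each coordinate vector of $Y_i$ is within $\beta_i$ of $|\M'|\cap\ker h$.
\end{lemma}

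\begin{proof}
We use induction on $i$. We first claim that $Z_i$ is independent in $\M'$ and that $\M'/Z_i$ follows $f_\sigma$ on $E_i$ for every $\sigma\in\Sigma_i$.

Let $X$ be the covector of $\M_0$ at $(h,t)=(1,i+\eps\sigma)$. It is a covector of $\M'$. It is positive on $Z_i$, since $\sigma>0$. By \eqref{tilt}, it has the sign of $f_\sigma(w)$ on both $(w,+)$ and $(w,-)$ whenever $f_\sigma(w)\ne0$. For $i=1$ the set $Z_1$ is empty, and this proves the claim.

Let $i\ge2$. The element $h$ is not a loop of $\M_0$, so $\M'/h$ has rank $\rk\M'-1\ge r_{i-1}\ge3$. It is a quotient of $\M_m/h$. The elements of $D_1$ make $\M_m/h$ a $\beta_1$-dense configuration for the unit ball of $Y_{\ge1}$, and $\beta_1\le\beta_{i-1}$. By induction, every coordinate vector of $Y_{<i}$ is within $\beta_{i-1}$ of $|\M'|\cap\ker h$.

By choice 5 and Lemma \ref{span}, for every pattern $\rho$ other than the all-positive one, $\M'$ has a covector $Q_\rho$ that equals $\rho$ on $Z_i$, is positive on all $(w,-)$, and is negative on all $(w,+)$. Together with $X$, these covectors exhibit all patterns on $Z_i$. So $Z_i$ is independent in $\M'$. They also all agree with $X$ on
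\[
C=\{(w,-):f_\sigma(w)>0\}\cup\{(w,+):f_\sigma(w)<0\}.
\]
By Proposition \ref{elim}, $\M'$ has a covector that vanishes on $Z_i$ and agrees with $X$ on $C$. Where $z=0$, the functionals $A_{w,+}$ and $A_{w,-}$ coincide. So this covector follows $f_\sigma$, and the claim is proved.

Now $\M_m/Z_i$ is realized on the subspace $z=0$ of $V$. In the coordinates $(\eps h,\,t-ih,\,y_{\ge i})$, its configuration includes the evaluations at $E_i$ and a positive multiple of the first coordinate. Its quotient $\M'/Z_i$ has rank
\[
\rk\M'-(r_{i-1}-2)\ge3 .
\]
By choice 2 and Lemma \ref{follow}, this rank is at least $2+\dim Y_i$. Hence $\rk\M'\ge r_i$.

The same lemma gives, for each coordinate vector $q$ of $Y_i$, a point of $|\M'|$ with $h=0$ and $z=0$ whose coordinates $(t,y_{\ge i})$ are within $\beta_i/2$ of $q$. Its other coordinates are $y_{<i}=-\theta_it\mathbf 1$, and $\theta_i<1/k$. So the point is within $\beta_i$ of $q$.
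\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A set of consecutive integers is obtained by restricting a configuration to a flag of subspaces. If $\min R=2$, Lemmas \ref{chain} and \ref{jump} give the required chain. If $\min R>2$, take the chain for $R$ shifted down to start at $2$, and add the same set of $\min R-2$ coloops to each member. The new elements are independent in every intermediate oriented matroid, and contracting them gives an intermediate of the original map. So the rank set is $R$.

It remains to see that there are no gaps when $\rk\N\le1$. This is known (see \cite[Exercise 7.30]{BLSWZ} and \cite{Wu}), and we include the argument. Since any cocircuit generates a quotient of rank $1$, we may assume that $\N$ has rank $1$, with nonzero covectors $\pm X$. By induction, it suffices to find a quotient of $\M$ of corank $1$ containing $X$ whenever $\rk\M\ge2$.

If $X$ vanishes on a non-loop $e$, take the covectors that vanish on $e$. Otherwise reorient so that $X\ge0$. Choose a non-negative cocircuit $C$, a non-loop $e$ with $C(e)=0$, and an element $f$ with $C(f)=+$. Extend $\M$ lexicographically by $p=[e^+,f^-]$. Then $p$ is negative on $C$, and positive on any non-negative cocircuit that is positive at $e$. Such a cocircuit exists because $X(e)=+$. So $(X,-)$ and $(X,+)$ are covectors of the extension, and elimination gives $(X,0)$. Contracting $p$ yields the required quotient.
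\end{proof}

\end{document}
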